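# A short proof of the Brownian bounds in the $S_n/n$ problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Fischer proved that the value of the $S_n/n$ stopping problem with 1-subgaussian steps is at most the value of its Brownian analogue. We give a half-page proof that uses neither the known solution of the Brownian problem nor any optimal stopping theory. A second short argument shows that, for coin tossing started at time $t$, the bound is tight within a factor $1-1/t$. This implies their lower bound under fewer hypotheses.

## 1. Introduction

Let $S_n=X_1+\dots+X_n$, where the $X_i$ are i.i.d. and *1-subgaussian*: $\mathbb E e^{aX_1}\le e^{a^2/2}$ for all real $a$. Let $W$ be a standard Brownian motion. For $t>0$ and $x\in\mathbb R$ put

$$
V^S(t,x)=\sup_\tau \mathbb E\,\frac{x+S_\tau}{t+\tau},\qquad
V^W(t,x)=\sup_\tau \mathbb E\,\frac{x+W_\tau}{t+\tau},
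$$

where $\tau\ge0$ ranges over the almost surely finite stopping times of the respective process. The case of a fair coin, $X_i=\pm1$, is the Chow–Robbins game [2].

The main theorem of Christensen and Fischer [3] is the following.

**Theorem 1.** *For every walk with 1-subgaussian steps, $V^S(t,x)\le V^W(t,x)$ for all $t>0$ and $x\in\mathbb R$.*

### Known results

The proof in [3] shows that Shepp's integral (the function $h$ below) is superharmonic for $S$. It then invokes three results:

1. the solution of the Brownian problem by Shepp [6] and Walker [8], including the fact that $h$ dominates the payoff everywhere;
2. the characterisation of $V^S$ as the least superharmonic majorant of the payoff;
3. the threshold form of the stopping region of the walk, which goes back to [2, 4].

Elton [5, Lemma 1.1] gave another proof for the fair coin, using Skorokhod embedding and Jensen's inequality. It relies on the independence of the embedding times from the embedded walk, and does not cover general subgaussian steps. I know of no proof of the full theorem other than that in [3].

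For the fair coin, [3, Section 3] also gives a lower bound, formulated through the roots of three transcendental equations. Elton [5, Lemma 1.2] used the embedding, moment estimates and the Shepp–Walker solution to prove

$$
V^S\ge\Bigl(1-\tfrac{5}{12t}\bigl(1+t^{-1/2}\bigr)\Bigr)V^W\qquad(t>1600).
$$

He derived an asymptotic expansion of the stopping boundary, whose remainder Vecer [7] has recently sharpened.

### What is new

Section 2 proves Theorem 1 without inputs 1–3. It takes the expectation of one pointwise inequality and observes that Brownian motion attains equality. The Shepp–Walker formula comes out of the same lines.

The only probabilistic tools are the exponential (super)martingales, optional stopping, and the standard fact that $\limsup W_s/\sqrt s=\infty$ almost surely. Section 3 also uses the last fact for coin tossing, and proves tightness without embedding or asymptotics.

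**Theorem 2.** *For the fair coin, all $t>0$ and all $x\in\mathbb R$,*

$$
\Bigl(1-\frac1t\Bigr)V^W(t,x)\le V^S(t,x)\le V^W(t,x).
$$

Elton's constant is better for $t>1600$. The gain here is the short proof and the absence of a restriction on $t$. Section 4 deduces the lower bound of [3]. I do not repeat the computer calculations of [3].

The ingredients have earlier sources. The integral $h$ is Shepp's, and applying it to subgaussian walks is the idea of [3]. Choosing its constant by maximising a ratio is the device of Beibel and Lerche [1]. The shift of the starting point in (3) is the elementary estimate behind the threshold property; compare [5, Section 2].

## 2. Proof of Theorem 1

Let $R(y)=\int_0^\infty e^{ay-a^2/2}\,da$. This function is positive, continuous and increasing, and $R(y)\ge e^{y-2}$ for $y\ge0$ (integrate over $[1,2]$). Hence $y/R(y)$ attains its maximum $K>0$ over $\mathbb R$ at some $\alpha>0$. Put

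$$
h(t,x)=K\int_0^\infty e^{ax-a^2t/2}\,da=\frac{K}{\sqrt t}\,R\Bigl(\frac x{\sqrt t}\Bigr).
$$

By the choice of $K$ and $\alpha$,

$$
\frac xt\le h(t,x),\qquad\text{with equality when }x=\alpha\sqrt t. \tag{1}
$$

**The upper bound.** For each $a>0$, the process $e^{aS_n-a^2n/2}$ is a nonnegative supermartingale. So every finite stopping time $\tau$ satisfies

$$
\mathbb E\,e^{aS_\tau-a^2\tau/2}\le1. \tag{2}
$$

Let $z=\min(x,\alpha\sqrt t)$. Since $x-z\ge0$, (1) gives

$$
\frac{x+S_\tau}{t+\tau}\le\frac{x-z}{t}+h(t+\tau,z+S_\tau)
=\frac{x-z}{t}+K\int_0^\infty e^{az-a^2t/2}\,e^{aS_\tau-a^2\tau/2}\,da. \tag{3}
$$

Take expectations. By Tonelli's theorem and (2),

$$
V^S(t,x)\le\frac{x-z}{t}+h(t,z)=
\begin{cases}h(t,x),&x\le\alpha\sqrt t,\\ x/t,&x\ge\alpha\sqrt t.\end{cases} \tag{4}
$$

**Brownian motion attains it.** If $x\ge\alpha\sqrt t$, stop at once. Otherwise stop at

$$
\sigma=\inf\{s\ge0:\ x+W_s=\alpha\sqrt{t+s}\,\},
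$$

which is finite because $\limsup W_s/\sqrt s=\infty$. The continuous process $h(t+s,x+W_s)$ is a martingale, being a mixture of the martingales $e^{aW_s-a^2s/2}$. For $s\le\sigma$ it lies between $0$ and $h(t+s,\alpha\sqrt{t+s})\le\alpha/\sqrt t$. The equality case of (1) and optional stopping give

$$
\mathbb E\,\frac{x+W_\sigma}{t+\sigma}=\mathbb E\,h(t+\sigma,x+W_\sigma)=h(t,x).
$$

In both cases the right side of (4) is at most $V^W(t,x)$. $\qquad\blacksquare$

**Consequences.** The walk entered only through (2). That inequality also holds for $W$, so $V^W$ *equals* the right side of (4). This is the Shepp–Walker formula. In particular $V^S(t,x)=x/t$ for $x\ge\alpha\sqrt t$, which is the bound on the stopping boundary in [3].

For the same reason, Theorem 1 holds for any adapted steps with $\mathbb E[e^{aX_n}\mid\mathcal F_{n-1}]\le e^{a^2/2}$ for all $a>0$. No independence or Markov property is needed.

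## 3. Proof of Theorem 2

We let the coin tosser use the Brownian stopping rule. One factor $1-1/t$ will absorb both the error from discrete time and the overshoot of the boundary.

Put $f=KR$, so that $h(t,x)=t^{-1/2}f(x/\sqrt t)$. The function $f$ is entire; write $f(\alpha+\varepsilon)=\sum_{k\ge0}p_k\varepsilon^k$. Since $f(y)\ge y$ with equality at $\alpha$, we have $p_0=\alpha$ and $p_1=1$.

The identity $\int_0^\infty(a-y)e^{ay-a^2/2}\,da=1$ says that $f'(y)=K+yf(y)$. Comparing coefficients gives

$$
K=1-\alpha^2,\qquad (k+1)p_{k+1}=\alpha p_k+p_{k-1}\quad(k\ge1). \tag{5}
$$

Thus $\alpha<1$ and $\alpha=(1-\alpha^2)R(\alpha)$. This is the usual equation for the Shepp–Walker constant $\alpha=0.8399\ldots$

**Lemma.**

(a) *$(1-\varepsilon^2)f(\alpha+\varepsilon)\le\alpha+\varepsilon$ for $0\le\varepsilon<1$.*

(b) *$f^{(4)}(y)\le12f(y)$ for $y\le\alpha$.*

*Proof.* By induction, $p_k\le\alpha$ for even $k$ and $p_k\le1$ for odd $k$. Indeed, the right side of the recursion is at most $2\alpha$ when $k+1$ is even, and at most $\alpha^2+1<2$ when $k+1$ is odd. Therefore

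$$
f(\alpha+\varepsilon)\le(\alpha+\varepsilon)(1+\varepsilon^2+\varepsilon^4+\cdots),
$$

which is (a).

The same estimate gives $4p_4\le2\alpha$, so $f^{(4)}(\alpha)=24p_4\le12f(\alpha)$. The ratio $f^{(4)}(y)/f(y)$ is the mean of $a^4$ under the probability density proportional to $e^{ay-a^2/2}$ on $(0,\infty)$. Its derivative in $y$ is $\operatorname{Cov}(a,a^4)\ge0$. This proves (b). $\square$

*Proof of Theorem 2.* We have $(\log\cosh a)''=1-\tanh^2a\in[1-a^2,1]$. Integrating twice gives

$$
1-\frac{a^4}{12}\le e^{-a^4/12}\le e^{-a^2/2}\cosh a\le1. \tag{6}
$$

So the coin is 1-subgaussian, and the upper bound is Theorem 1.

The lower bound is immediate if $x\ge\alpha\sqrt t$. It is also immediate if $t\le1$, because $V^W>0$ and $V^S(t,x)\ge\lim_n x/(t+n)=0$. Assume therefore that $t>1$ and $x<\alpha\sqrt t$. Put

$$
u(s,v)=\Bigl(1-\frac1s\Bigr)h(s,v),\qquad
\nu=\inf\{n\ge0:\ x+S_n\ge\alpha\sqrt{t+n}\,\}.
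$$

The time $\nu$ is finite because $\limsup S_n/\sqrt n=\infty$.

**Before time $\nu$.** For $s>1$ and $v\le\alpha\sqrt s$, inequality (6) and part (b) give

$$
\begin{aligned}
\mathbb E\,h(s+1,v+X_1)&=K\int_0^\infty e^{av-a^2s/2}\,e^{-a^2/2}\cosh a\,da\\
&\ge h(s,v)-\frac{f^{(4)}(v/\sqrt s)}{12\,s^{5/2}}
\ \ge\ \Bigl(1-\frac1{s^2}\Bigr)h(s,v).
\end{aligned}
$$

Since $(1-\frac1{s+1})(1-\frac1{s^2})=1-\frac1s$, this says that $\mathbb E\,u(s+1,v+X_1)\ge u(s,v)$. Hence $u(t+n,x+S_n)$, stopped at $\nu$, is a submartingale.

**At time $\nu$.** Put $s=t+\nu$. The overshoot is less than $1$, so $x+S_\nu=(\alpha+\varepsilon)\sqrt s$ with $0\le\varepsilon<s^{-1/2}<1$. By part (a),

$$
u(s,x+S_\nu)\le\frac{(1-\varepsilon^2)f(\alpha+\varepsilon)}{\sqrt s}\le\frac{\alpha+\varepsilon}{\sqrt s}=\frac{x+S_\nu}{t+\nu}.
$$

The stopped submartingale takes values in $[0,f(\alpha+1)]$, so optional stopping yields

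$$
\Bigl(1-\frac1t\Bigr)V^W(t,x)=u(t,x)\le\mathbb E\,\frac{x+S_\nu}{t+\nu}\le V^S(t,x).\qquad\blacksquare
$$

## 4. The lower bound of Christensen and Fischer

This section serves only to recover the lower bound in the form stated in [3]. For $c>0$ let

$$
f_c(y)=K_c\int_0^\infty e^{ay-ca^2/2}\,da,\qquad h_c(t,x)=t^{-1/2}f_c(x/\sqrt t),
$$

where $K_c$ is chosen so that $f_c(\alpha)=\alpha$. Thus $f_1=f$. Given $T>0$, suppose that $c_2>0$ solves

$$
h_{c_2}(T,\alpha\sqrt T-1)=\frac{\alpha\sqrt T-1}{T}. \tag{7}
$$

In [3] the following bound is proved for $c=\min(c_1,c_2)$, where $c_1$ solves a second equation, under a condition on $T$ involving the root of a third. Only $c_2$ is needed.

**Corollary.** *For the fair coin and $0<c\le c_2$, we have $h_c(t,x)\le V^S(t,x)$ whenever $t\ge T$ and $x\le\alpha\sqrt t$.*

*Proof.* We use two calculus facts. The first is that part (a) of the Lemma reverses to the left of $\alpha$:

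$$
(1-\varepsilon^2)f(\alpha-\varepsilon)\ge\alpha-\varepsilon\qquad(0\le\varepsilon\le\alpha). \tag{8}
$$

By (5), $p_2=\alpha$ and $p_3=(1+\alpha^2)/3\in[\frac13,\frac23]$. Since $f^{(4)}>0$, Taylor's formula gives $f(\alpha-\varepsilon)\ge\alpha-\varepsilon+\alpha\varepsilon^2-p_3\varepsilon^3$. Hence

$$
(1-\varepsilon^2)f(\alpha-\varepsilon)-(\alpha-\varepsilon)\ge\varepsilon^3\bigl(1-p_3-\alpha\varepsilon+p_3\varepsilon^2\bigr).
$$

The quadratic factor has discriminant $\alpha^2-4p_3(1-p_3)\le\alpha^2-\frac89$. This is negative, because $1-\alpha^2=K\ge1/R(1)>1/\sqrt{2\pi e}>\frac19$. So (8) holds.

For the second fact, note that $(\log f_c)'(y)$ is the mean of $a$ under the density proportional to $e^{ay-ca^2/2}$ on $(0,\infty)$. Its derivative in $c$ is $-\frac12\operatorname{Cov}(a,a^2)\le0$. Therefore

$$
\text{for }c\le c',\quad f_c/f_{c'}\text{ is nondecreasing, and hence at most }1\text{ on }(-\infty,\alpha]. \tag{9}
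$$

By (9) it suffices to treat $c=c_2$. Put $\beta=\alpha-T^{-1/2}$. Equation (7) says that $f_c(\beta)=\beta$, so $\beta>0$. Then (8) gives $f_c(\beta)/f(\beta)\le1-1/T$, and (9) forces $c<1$. Now let $y=x/\sqrt t$.

- If $\beta\le y\le\alpha$, convexity gives $f_c(y)\le y$. Hence $h_c(t,x)\le x/t\le V^S(t,x)$.
- If $y\le\beta$, then (9) gives $f_c(y)/f(y)\le1-1/T\le1-1/t$. Hence $h_c(t,x)\le(1-1/t)V^W(t,x)\le V^S(t,x)$ by Theorem 2. $\qquad\blacksquare$

**Remark.** Section 4 of the arXiv version of [3] derives a relative error $O(1/T)$ from the assertion that $c_2\ge1-1/T$ for large $T$. That assertion does not hold.

Indeed, $\psi(y)=y/f(y)$ has $\alpha$ as its only positive critical point, since $(f-yf')'=-yf''<0$ for $y>0$. By (7), $\psi$ takes equal values at $\beta/\sqrt{c_2}$ and $\alpha/\sqrt{c_2}$, so these points lie on opposite sides of $\alpha$. It follows that $c_2\to1$ and that their distance is asymptotic to $T^{-1/2}$. As $\psi(\alpha+\varepsilon)=1-\varepsilon^2+O(\varepsilon^3)$, they are asymptotically equidistant from $\alpha$, which gives $1-c_2\sim1/(\alpha\sqrt T)$.

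The conclusion $V^S/V^W=1-O(1/t)$ is nevertheless true, by Elton's bound or by Theorem 2.
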